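\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ls}{\lesssim}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{A short proof of well-posedness for the spatially homogeneous\\ Boltzmann equation in critical Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
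\maketitle
\setcounter{tocdepth}{1}

\begin{abstract}
We give a short proof of the theorem of Dong, Guo and Ji on existence, regularization and uniqueness for the homogeneous non-cutoff Boltzmann equation with very soft potentials and data in a critical Sobolev space of negative order. We write the kinetic factor as a superposition of nonnegative band-limited functions and cut it at the frequency being estimated. This yields one differential inequality for each dyadic block, with no dyadic decomposition in velocity. Summing it gives existence, regularization, and a bound that brings the critical case within reach of the Fournier--Gu\'erin stability estimate. The hypotheses on moments and weights are slightly weakened, and the uniqueness class is enlarged.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem for the spatially homogeneous Boltzmann equation
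\begin{equation}\label{B}
\partial_tf=Q(f,f)=\int_{\R^3}\int_{\Sp}|z|^\gamma\,b(\cos\theta)\,(f'f'_*-ff_*)\dd\sigma\dd v_* .
\end{equation}
Here $z=v-v_*$, $\cos\theta=\sigma\cdot z/|z|$, and $f,f_*,f',f'_*$ are the values of $f$ at $v$, $v_*$ and
\[
v'=\tfrac12(v+v_*+|z|\sigma),\qquad v'_*=\tfrac12(v+v_*-|z|\sigma).
\]
The angular kernel vanishes for $\theta>\pi/2$. On $(0,\pi/2]$ the function $\beta(\theta):=2\pi\sin\theta\,b(\cos\theta)$ lies between two positive multiples of $\theta^{-1-2s}$. The exponents satisfy
\begin{equation}\label{A}
-3<\gamma<-1,\qquad\gamma+4s=1.\tag{A}
\end{equation}
Thus $\frac12<s<1$, $\gamma+2s=1-2s<0$ and $-\gamma>2s$. We set
\[
\zeta:=\min\{1,\ \gamma+2s+\tfrac32\}\in(\tfrac12,1].
\]
Dong, Guo and Ji \cite{DGJ} showed that \eqref{B} is well posed in a weighted, logarithmically refined version of $H^{-\zeta}$. Our aim is a short proof of their result.

\subsection{Preliminaries and main results}

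We write $\br v=(1+|v|^2)^{1/2}$ and $D=-i\nabla$. The notation $X\ls Y$ means $X\le CY$, and $X\sim Y$ means $X\ls Y\ls X$. The norms we use are
\[
\|g\|_{L^p_w}=\|\br v^wg\|_{L^p},\qquad\|g\|_w=\|g\|_{L^2_w},\qquad
\|g\|_{H^{r,a}_w}=\big\|\br D^r\log^a(2+\br D)(\br v^wg)\big\|_{L^2}.
\]
For a radial kinetic factor $\Phi$, define the symmetric bilinear form
\[
\cQ_\Phi(g,h;\phi)=\frac12\iint g_*\,h\,\Phi(z)\,\cL\phi\dd v\dd v_*,\qquad
\cL\phi=\int_{\Sp}b\,(\phi'+\phi'_*-\phi-\phi_*)\dd\sigma,
\]
where the azimuth of $\sigma$ is integrated first. The initial datum is assumed to satisfy
\begin{equation}\label{f0}
f_0\ge0,\qquad\int f_0\,(1,v,|v|^2)\dd v=(1,0,3),\qquad\int f_0\log f_0\dd v<\infty .
\end{equation}

\begin{definition}\label{def}
A weak solution with kinetic factor $\Phi$ is a function $0\le f\in L^\infty([0,T],L^1_2\cap L\log L)$ with the following properties. It conserves mass, momentum and energy. Its entropy at time $t$, plus the entropy dissipated up to time $t$, is at most the entropy of $f_0$. Finally,
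\begin{equation}\label{weak}
\int f(t)\,\phi\dd v=\int f_0\,\phi\dd v+\int_0^t\cQ_\Phi(f,f;\phi)\dd\tau\qquad\text{for all }\phi\in C^2_c(\R^3).
\end{equation}
Unless stated otherwise, $\Phi=|z|^\gamma$.
\end{definition}

For every solution considered below, the integral in \eqref{weak} converges absolutely by \eqref{Lbound} and \eqref{diag}. It therefore agrees with the principal value used in \cite{DGJ}.

\begin{theorem}[Existence, regularization and uniqueness]\label{main}
Assume \eqref{A}. Let $a>0$ and $l\ge-\gamma$, and let $f_0\in L^1_{l+\gamma}\cap H^{-\zeta,a}_l$ satisfy \eqref{f0}.
\begin{enumerate}
\item[(i)] There are $T>0$ and a weak solution
\[
f\in L^\infty\big([0,T],H^{-\zeta,a}_l\big)\cap L^2\big([0,T],H^{s-\zeta,a}_{l+\gamma/2}\big).
\]
If $a>\frac12$ and $l\ge-\frac32\gamma$, it is the only weak solution in $L^\infty([0,T],H^{-\zeta,a}_l)$ with datum $f_0$.
\item[(ii)] If $n\ge-\zeta$ and $l\ge-\frac\gamma2-\frac{\gamma(n+\zeta)}{2s}$, then
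\[
\|f(t)\|_{H^{n,a}_{l+\gamma(n+\zeta)/(2s)}}\ls t^{-\frac{n+\zeta}{2s}},\qquad0<t\le T .
\]
\item[(iii)] Suppose that $a>\frac12$, $l\ge\max\{2,-\gamma\}-\frac{\gamma(2+\zeta)}{2s}$ and $f_0\in L^1_{4l/(1+2\zeta)+1}$. Then $f$ extends to a global weak solution, which is unique in $L^\infty_{\rm loc}([0,\infty),H^{-\zeta,a}_l)$. It lies in the spaces of {\rm(i)} for every finite $T$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
Theorem \ref{main} contains both main theorems of \cite{DGJ}: Theorem 1.4 there ($-3<\gamma<-2$) and Theorem 1.6 ($-2\le\gamma<-1$; for $\gamma=-2$ use $a+1$ in place of $a$). Those theorems assume the higher moment $L^1_{l+\gamma+s}$. For uniqueness they assume $l\ge-\gamma+2s$ and $l\ge-2\gamma$ respectively, and both thresholds exceed $-\frac32\gamma$. In (ii) they have $-\gamma$ in place of $-\frac\gamma2$. The hypotheses of (iii) are the same as theirs: the threshold equals $-\frac{9\gamma}{1-\gamma}$ in the first range and $2-\frac{6\gamma}{1-\gamma}$ in the second. Finite initial entropy is forced by Definition \ref{def} and is also assumed in the proof in \cite{DGJ}.
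\end{remark}

\begin{remark}\rm
Our proof gives Lipschitz dependence on the data in the Wasserstein distance $W_2$. We do not reprove the Sobolev stability estimate of \cite[Corollary 1.5]{DGJ}.
\end{remark}

\subsection{Previous related work}\label{related}

Weak solutions for very soft potentials were constructed by Villani \cite{Vil}. Conditional criteria for integrability and stability can be found in \cite{AGL}. The closest works are \cite{DGJ} and its counterpart for the Landau equation \cite{HJL}. From them we keep the energy method on dyadic frequency blocks with a logarithmic weight. The interpolation in Section \ref{sec:global} also follows \cite{DGJ}. We use none of their estimates, nor the bounds of \cite{He} on which \cite{DGJ} builds.

Several of our tools are classical. Commutators of the collision operator with Fourier multipliers are treated by means of Bobylev's identity \cite{Bob} in \cite{DW,AE,AMUXY}. A splitting of $|z|^\gamma$ at the fixed scale $|z|\sim1$ is used in \cite{AMUXY,He}. Writing a power as a superposition of dilates is a device known from \cite{FL}. The majorant in Section \ref{sec:comm} is a variant of Peetre's maximal function. Integrating in time before summing over frequencies is the idea of Chemin and Lerner \cite{CL}.

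Besides the classical existence of weak solutions for a bounded kinetic factor, we quote three results. The first is the coercivity estimate for Maxwellian molecules.

\begin{proposition}[{\cite[Sections 5 and 6]{ADVW}}]\label{ADVW}
Let $g\ge0$, $\int g\ge\frac14$ and $\int g(\br v^2+|\log g|)\le M$. Then, for $F\in L^2$,
\[
\iiint b\,g_*(F'-F)^2\dd\sigma\dd v\dd v_*\ge c_M\int_{|\xi|\ge1}|\xi|^{2s}|\hat F|^2\dd\xi,\qquad c_M>0 .
\]
\end{proposition}

The second is a conditional stability estimate. Let $J_\gamma(g)=\sup_v\int|v-v_*|^\gamma g_*\dd v_*$.

\begin{theorem}[{\cite[Theorem 1.3 and Lemma 1.1]{FG}}]\label{FG}
Let $f,g$ be weak solutions of mass one which satisfy \eqref{weak} for all $\phi\in C^2$ with bounded Hessian. If $J_\gamma(f),J_\gamma(g)\in L^1(0,T)$, then
\[
W_2(f(t),g(t))\le W_2(f_0,g_0)\exp\Big(C\int_0^tJ_\gamma(f+g)\dd\tau\Big).
\]
\end{theorem}

In \cite{FG} one has $\beta\sim\theta^{-1-2s}$ on all of $(0,\pi]$. This is arranged by moving a small constant part of $\beta$ from $\theta$ to $\pi-\theta$, which leaves $\cL$ unchanged. The $L^p$ corollary of Theorem \ref{FG} is used in \cite{DGJ} for $\gamma>-2$, and the critical range is treated there by a separate energy estimate for the difference of two solutions. We show that the hypothesis on $J_\gamma$ holds in the critical range as well.

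The third result is used only for (iii). Let $I(f)=\int|\nabla f|^2/f$ be the Fisher information. Let $\Lambda_b$ be the best constant in
\[
\frac12\iint_{\Sp\times\Sp}F(\sigma)\,|X(\sigma')-X(\sigma)|^2\,b(\sigma\cdot\sigma')\ge\Lambda_b\iint_{\Sp\times\Sp}\frac{(F(\sigma')-F(\sigma))^2}{F(\sigma')+F(\sigma)}\,b(\sigma\cdot\sigma'),
\]
where $F>0$ is even and $X=\sigma\times\nabla\log F$.

\begin{theorem}[{\cite[Theorems 1.2, 1.6 and 2.1]{ISV}, with \cite{HST}}]\label{ISV}
Suppose that $\gamma^2\le4\Lambda_b$. For $0\le f_0\in C_c^\infty$, equation \eqref{B} has a global classical solution. It is bounded in every $L^\infty_q$ on bounded time intervals, and $I(f(t))$ is nonincreasing for $t>0$.
\end{theorem}

\begin{remark}\label{Li}\rm
The condition $\gamma^2\le4\Lambda_b$ holds under \eqref{A}. In \cite{ISV} it is shown that $\Lambda_b\ge1$ for every $b$, which covers $\gamma\ge-2$. For $\gamma<-2$ the condition is checked there for the physical inverse power law kernels, with a numerical step. Li \cite[Lemma 6.10]{Li} proves the inequality with constant $\frac73>\frac94$ at each fixed angle, and hence for every $b$. Thus, for $\gamma<-2$ and a general $b$, part (iii) depends on this recent preprint, which we quote and do not reprove. The proof in \cite{DGJ} needs the same monotonicity of $I$.
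\end{remark}

\subsection{Explanation of the critical space}

A \emph{nonnegative} function in $H^{-\zeta,a}$ has mass $O(r^{-\gamma-2s}|\log r|^{-a})$ in balls of small radius $r$; see Lemma \ref{morrey}. Collisions with $|z|\sim r$ therefore act on the frequency $1/r$ at a rate $r^{-2s}|\log r|^{-a}$. The dissipation rate at that frequency is $r^{-2s}$, so it dominates as soon as $a>0$. The stronger condition $a>\frac12$ is needed once, to pass from an $\ell^2$ sum over frequencies to an $\ell^1$ sum.

\subsection{Strategy of the proof}

To estimate the block of $f$ at frequency $2^j$, we cut the kinetic factor at that same frequency:
\[
|z|^\gamma=\Phi_j(z)+\sum_{k>j}\Psi_k(z).
\]
All the pieces are nonnegative and band-limited. The pieces $\Psi_k$ live at distances $2^{-k}$, below the wavelength. They are handled by Taylor's formula and Young's inequality. The piece $\Phi_j$ couples the block only to its neighbours, so all functions involved vary slowly at scale $2^{-j}$ and are controlled pointwise by one majorant. Its commutators with the frequency cut-off and with the weight are then estimated together, by splitting the angle at a single point. The outcome is Proposition \ref{block}, and parts (i) and (ii) follow by summing it.

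\subsection{Organization of the paper}

Section \ref{sec:tools} collects elementary tools. Sections \ref{sec:coer} and \ref{sec:comm} prove the inequality for one block. Section \ref{sec:local} proves parts (i) and (ii) of Theorem \ref{main}, and Section \ref{sec:global} proves part (iii).

\section{Auxiliary tools}\label{sec:tools}

\subsection{Dyadic decomposition}

Fix a smooth radial function $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $S_j=\chi(2^{-j}D)$ for $j\ge0$, $S_j=0$ for $j<0$, and $P_j=S_j-S_{j-1}$. The \emph{spectrum} of a function is the support of its Fourier transform.

A \emph{kernel of scale $j$} is a function $k_j(y)=2^{3j}k(2^jy)$, with $k$ in a fixed bounded subset of the Schwartz class. Peetre's inequality $\br v^w\ls\br{v-y}^w\br y^{|w|}$ and Young's inequality give
\begin{equation}\label{bern}
\|k_j*g\|_{L^r_w}\ls2^{3j(1/p-1/r)}\|g\|_{L^p_w},\qquad1\le p\le r\le\infty,\quad w\in\R .
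\end{equation}

We also fix a radial Schwartz function $\psi\ge0$ which is positive on $\{|z|\le1\}$ and has spectrum in $\{|\xi|\le\frac1{16}\}$. The square of the Fourier transform of a narrow radial bump will do. We normalize it by $\int_0^\infty\lambda^{-\gamma-1}\psi(\lambda e)\dd\lambda=1$ for $|e|=1$.

\subsection{Applications in Sobolev spaces}

We use the classical equivalence
\begin{equation}\label{LP}
\|g\|^2_{H^{r,a}_w}\sim\sum_{j\ge0}2^{2rj}\br j^{2a}\|P_jg\|_w^2 .
\end{equation}
For $w=0$ this is Plancherel's theorem. The general case follows by Schur's test, since $P_i\br v^wP_j\br v^{-w}$ has norm $O(2^{-m|i-j|})$ on $L^2$ for every $m$. Indeed, for $|i-j|>3$ only the frequencies $\gtrsim2^{\max(i,j)}$ of $\br v^w$ contribute, and that part of the weight is $O(2^{-m\max(i,j)}\br v^{-m})$.

For $N\in\N\cup\{\infty\}$ let
\[
K_N(g)=\sup_{0\le k\le N+1}2^{-\zeta k}\br k^a\|S_kg\|_{-\gamma}.
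\]
By \eqref{LP} and a geometric sum, $K_N(g)\ls\|g\|_{H^{-\zeta,a}_{-\gamma}}$.

\begin{lemma}\label{morrey}
If $0\le g\in L^1$ and $0\le k\le N$, then
\[
\int_{|z|\le2^{-k}}g_*\dd v_*\ls K_N(g)\,2^{(1-2s)k}\br k^{-a}\br v^\gamma .
\]
\end{lemma}
\begin{proof}
Since $g\ge0$, the left side is at most a constant times
\[
\int\psi(2^kz)\,g_*\dd v_*=\int\psi(2^kz)\,(S_kg)_*\dd v_*\ls2^{-3k/2}\br v^\gamma\|S_kg\|_{-\gamma},
\]
by \eqref{bern}. Now use $\zeta-\frac32\le1-2s$.
\end{proof}

\subsection{Applications to the collision operator}

\paragraph{The kinetic factor.} For $j\in\N\cup\{\infty\}$ define
\[
\Phi_j(z)=\int_0^{2^j}\lambda^{-\gamma-1}\psi(\lambda z)\dd\lambda,\qquad\text{so that}\quad\Phi_j\uparrow\Phi_\infty=|z|^\gamma .
\]
For finite $j$, the spectrum of $\Phi_j$ lies in $\{|\xi|\le2^{j-4}\}$. By scaling,
\begin{equation}\label{Phi}
\Phi_j\sim(|z|+2^{-j})^\gamma,\qquad|\nabla\Phi_j|\ls(|z|+2^{-j})^{\gamma-1},\qquad
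\Psi_k:=\Phi_k-\Phi_{k-1}=2^{-\gamma k}\Psi(2^kz),
\end{equation}
where $k\ge1$ and $\Psi$ is a fixed Schwartz function. Summing Lemma \ref{morrey} over dyadic shells gives, for $g\ge0$ and $r\le1$,
\begin{equation}\label{diag}
\Gamma_N(g):=\sup_v\int_{|z|\le1}g_*\Phi_N(z)|z|^2\dd v_*\ls K_N(g),\qquad
\int_{|z|\le r}g_*|z|^{\gamma+2}\dd v_*\ls r^{2-2s}K_\infty(g).
\end{equation}

\paragraph{Angular means.} Fix $v_*$. Let $A_\theta\phi(v)$ be the mean of $\phi(v')$ over the circle of all $\sigma$ with deviation angle $\theta$, and let $c_\theta=\cos(\theta/2)$. The vector $v'-v_*$ has length $c_\theta|z|$ and makes the angle $\theta/2$ with $z$. Polar coordinates around $v_*$ therefore give
\begin{equation}\label{change}
\int k(|z|)\,A_\theta F\dd v=c_\theta^{-3}\int k(|z|/c_\theta)\,F\dd v .
\end{equation}
Next, $|v'-v|=|z|\sin(\theta/2)$, the mean of $v'-v$ is $-z\sin^2(\theta/2)$, and $v'_*-v_*=-(v'-v)$. Taylor's formula gives
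\begin{align}
|A_\theta\phi-\phi|(v)&\ls\theta^2\Big(|z|\,|\nabla\phi(v)|+|z|^2\sup_{|x-v|\le\theta|z|}|\nabla^2\phi(x)|\Big),\label{taylor}\\
|\cL\phi|&\ls|z|^2\sup_{|x-v|\le|z|}|\nabla^2\phi(x)| .\label{Lbound}
\end{align}
Finally, apply to $\sigma$ the reflection that exchanges the directions of $z$ and $\xi$. This gives Bobylev's identity
\begin{equation}\label{bob}
A_\theta e^{i\xi\cdot v}=\text{mean of }e^{i(\xi^+\cdot v+\xi^-\cdot v_*)},\qquad\xi^\pm=\tfrac12(\xi\pm|\xi|\sigma),
\end{equation}
where $\sigma$ now makes the angle $\theta$ with $\xi$. For $v'_*$ in place of $v'$, exchange $\xi^+$ and $\xi^-$. Since $|\xi^+|=c_\theta|\xi|$, every smooth radial multiplier $m$ satisfies
\begin{equation}\label{intertwine}
A_\theta\,m(D)=m(D/c_\theta)\,A_\theta .
\end{equation}

\begin{lemma}[Moments]\label{moments}
Let $f\in L^\infty([0,T],L^1_2)$ be nonnegative and satisfy \eqref{weak} with $\Phi=\Phi_N$. Suppose that $\Gamma_N(f(t))\le\Gamma$ on $[0,T]$. Then \eqref{weak} holds for all $\phi\in C^2$ with bounded Hessian, and for $q\ge2$,
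\[
\|f(t)\|_{L^1_q}\le e^{C(1+\Gamma)t}\|f_0\|_{L^1_q}.
\]
The constant $C$ depends only on $q$, $b$ and the $L^1_2$ bound.
\end{lemma}
\begin{proof}
Since $\gamma+2<1$, we have $\int f_*\Phi_N|z|^2\dd v_*\ls(1+\Gamma)\br v$. The first claim follows from \eqref{Lbound} by dominated convergence, using the test functions $\phi\,\chi(\eta v)$ with $\eta\to0$.

For the second, let $\mu=(\br v/\br{\eta v})^{q-2}$ with $0<\eta\le1$, and take $\phi=\br v^2\mu$. The bounded function $\mu$ is radially nondecreasing and doubling, and $|\nabla^2\phi|\ls\mu$, uniformly in $\eta$. Hence $|\cL\phi|\ls|z|^2(\mu+\mu_*)$. By symmetry, $\frac{\mathrm d}{\mathrm dt}\int f\phi\ls(1+\Gamma)\int f\phi$. Apply Gr\"onwall's lemma and let $\eta\to0$.
\end{proof}

\section{Coercivity estimate and upper bound}\label{sec:coer}

In this section and the next we fix $N\in\N\cup\{\infty\}$, $j\ge0$ and $w\in[0,l]$. We put $q=\max\{2,l+\gamma\}$ and consider $f\ge0$ such that
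\begin{gather}
\int f\ge\tfrac12,\qquad\int f\,(\br v^q+|\log f|)\le M,\qquad K_N(f)\le M,\label{H}\\
\sup_i2^{-3i/2}\|P_if\|_l<\infty .\label{F}
\end{gather}
Constants may depend on $M$, $a$, $l$, $\gamma$ and $b$. They do not depend on $N$, on $j$, or on the supremum in \eqref{F}. We write
\[
W=\br v^w,\qquad u=P_jf,\qquad U=Wu,\qquad x_i=\|P_if\|_w,\qquad y_i=2^{si}\|P_if\|_{w+\gamma/2}.
\]
For a Schwartz function $\phi$ we split $\cQ_{\Phi_N}(f,f;P_j\phi)=\cR(\phi)+\cS(\phi)$, where
\[
\cR(\phi)=\cQ_{\Phi_{\min(j,N)}}(f,f;P_j\phi),\qquad\cS(\phi)=\sum_{j<k\le N}\cQ_{\Psi_k}(f,f;P_j\phi).
\]
For $N=\infty$ the series converges by \eqref{diag} and \eqref{Lbound}.

\begin{lemma}[Coercivity]\label{coer}
There are $c,C>0$ such that
\[
\cE:=\iiint f_*\,\Phi_0(z)\,b\,(U'-U)^2\dd\sigma\dd v\dd v_*\ge c\,y_j^2-C\,x_j^2 .
\]
\end{lemma}
\begin{proof}
Let $g=f\mathbf 1_{|v|\le2\sqrt M}$, which has mass at least $\frac14$, and let $F=\br v^{\gamma/2}U$. For $v_*$ in the support of $g$, we have $\br x\sim\br z$ at every point $x$ of the segment $[v,v']$. Hence $\br{v'}^\gamma\sim\Phi_0(z)$ and $|\br{v'}^{\gamma/2}-\br v^{\gamma/2}|\ls\theta$, so that
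\[
(F'-F)^2\ls\Phi_0(z)(U'-U)^2+\theta^2U^2 .
\]
Proposition \ref{ADVW} now gives $\int_{|\xi|\ge1}|\xi|^{2s}|\hat F|^2\ls\cE+x_j^2$.

Since $S_{j-4}u=0$, we have $S_{j-4}F=[S_{j-4},\br v^{w+\gamma/2}]u$. By the mean value theorem and Peetre's inequality, this has $L^2$ norm $\ls2^{-j}\|F\|_{L^2}$. For large $j$, a fixed fraction of $\|F\|_{L^2}$ is therefore carried by $|\xi|\ge2^{j-4}$, and so $y_j^2\ls\cE+x_j^2$. For bounded $j$ this is trivial, because $y_j\le2^{sj}x_j$.
\end{proof}

\begin{lemma}[Upper bound]\label{upper}
We have
\[
|\cS(\phi)|\ls\br j^{-a}\,2^{sj}\|\phi\|_{\gamma/2-w}\sum_{i\ge j-3}2^{(7/2-s)(j-i)}y_i .
\]
\end{lemma}
\begin{proof}
Let $j<k\le N$. By \eqref{bob}, the function $\Psi_k(z)\,\cL P_j\phi$ of $(v,v_*)$ is a superposition of waves $e^{i(\xi_1\cdot v+\xi_2\cdot v_*)}$. These satisfy $|\xi_1|,|\xi_2|\le2^{j+1}+2^{k-4}\le2^{k+1}$, and $\xi_1+\xi_2$ lies in the spectrum of $P_j\phi$. So $f$ can be replaced by $S_{k+1}f$ in $\cQ_{\Psi_k}(f,f;P_j\phi)$, while replacing it by $S_{j-4}f$ gives zero. By symmetry of the form,
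\[
\cQ_{\Psi_k}(f,f;P_j\phi)=\cQ_{\Psi_k}(g,h;P_j\phi),\qquad g=S_{k+1}f+S_{j-4}f,\qquad h=\sum_{i=j-3}^{k+1}P_if .
\]
By \eqref{bern}, $|\nabla^2P_j\phi(x)|\ls2^{7j/2}\br x^{w-\gamma/2}\|\phi\|_{\gamma/2-w}$. For $|x-v|\le|z|$ we have
\[
\br x^{w-\gamma/2}\ls\br{v_*}^{-\gamma}\br v^{w+\gamma/2}\br z^C,\qquad\text{and}\qquad\int|\Psi_k|\,|z|^2\br z^C\dd z\ls2^{-(\gamma+5)k}.
\]
Thus \eqref{Lbound} and Young's inequality give
\[
|\cQ_{\Psi_k}(g,h;P_j\phi)|\ls2^{7j/2}\,2^{-(\gamma+5)k}\,\|g\|_{-\gamma}\|h\|_{w+\gamma/2}\|\phi\|_{\gamma/2-w}.
\]
Now $\|g\|_{-\gamma}\ls2^{\zeta k}\br j^{-a}$ by \eqref{H}, and $\zeta-\gamma-5\le2s-\frac72<0$. Insert $\|h\|_{w+\gamma/2}\le\sum_{i=j-3}^{k+1}2^{-si}y_i$ and sum first over $k\ge i-1$.
\end{proof}

\section{Commutator estimate}\label{sec:comm}

\begin{lemma}\label{comm}
The functional $\cR$ extends continuously to $L^2_{-w}$, with norm at most $C_j\sum_{|i-j|\le2}x_i$. Moreover,
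\[
\cR(W^2u)\le-\tfrac12\cE+C\sum_{|i-j|\le2}\big(x_i^2+\br j^{-a}y_i^2\big).
\]
\end{lemma}
\begin{proof}
Write $P=P_j$, $\Phi=\Phi_{\min(j,N)}(z)$ and $h=\sum_{|i-j|\le2}P_if$, so that $u=Ph$. Put
\[
\rho=|z|+2^{-\min(j,N)},\qquad R=2^j\rho\ge1,\qquad\omega=\min\{\br z,\br{v_*}\}.
\]
The variable $v_*$ is fixed until the end of Step 4, and all operators act in $v$.

\medskip\noindent\textbf{Step 1: Pointwise bounds.}
For $G\in L^2$ let $G^\sharp=2^{3j}\br{2^j\,\cdot}^{-5}*|G|$. Then $\|G^\sharp\|_p\ls\|G\|_p$ for $|p|\le\frac32$, and $G^\sharp(x)\sim G^\sharp(v)$ when $|x-v|\le2^{-j}$. By Peetre's inequality, $|k_j*(W^{\pm1}G)|\ls W^{\pm1}G^\sharp$ for every kernel of scale $j$. With the majorant $\Theta=(Wh)^\sharp$, we get
\begin{equation}\label{p1}
|\nabla^mU|\ls2^{jm}\Theta,\qquad|\nabla^m(W^2u)|\ls2^{jm}W\Theta,\qquad m=0,1,2 .
\end{equation}

Let $P^\theta$ be the multiplier given by \eqref{intertwine}, so that $A_\theta P=P^\theta A_\theta$. Since $1-c_\theta=O(\theta^2)$, the operator $\theta^{-2}(P^\theta-P)$ has a kernel of scale $j$. By \eqref{Phi},
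\[
\Phi(z-y)\ls\rho^\gamma\br{2^jy}^{4},\qquad|\Phi(z-y)-\Phi(z)|\ls|y|\,\rho^{\gamma-1}\br{2^jy}^{4}.
\]
The powers of $\br{2^jy}$ are absorbed by the kernels, and therefore
\begin{equation}\label{p2}
|[P,\Phi]h|\ls R^{-1}\rho^\gamma\,\Theta/W,\qquad|(P^\theta-P)(\Phi h)|\ls\theta^2\rho^\gamma\,\Theta/W .
\end{equation}

For the weight, let $\kappa=|v'-v|/\br v$. As $0\le w\le l$ and $l\ge1$, we have $W'/W\ls1+\kappa^l$ and $|W'/W-1|\ls\kappa+\kappa^l$. Also $\kappa\le\theta\rho/\br v$ and $\rho/\br v\ls\omega\le\br{v_*}$. Since $l+\gamma\ge0$, it follows that $\rho^\gamma\kappa^l\le\theta^l(\rho/\br v)^{l+\gamma}\ls\theta^l\br{v_*}^{l+\gamma}$. Hence
\begin{equation}\label{p3}
\rho^\gamma\,\frac{W'}W\ls\rho^\gamma+\theta^l\br{v_*}^{l+\gamma},\qquad
\rho^\gamma\Big|\frac{W'}W-1\Big|\ls\rho^\gamma\omega\theta+\theta^l\br{v_*}^{l+\gamma}.
\end{equation}

We always split the angle at $\theta=1/R$. Below this value, $|v'-v|\le\theta|z|\le2^{-j}$, so $W$ and the majorants are comparable at $v$ and $v'$. Because $\frac12<s<1$ and $l>2s$,
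\begin{equation}\label{ang}
\int\beta\min\{1,R\theta\}^2\dd\theta\ls R^{2s},\qquad\int\beta\,\theta\min\{1,R\theta\}\dd\theta\ls R^{2s-1},\qquad\int\beta\,\theta^l\dd\theta\ls1 .
\end{equation}

\medskip\noindent\textbf{Step 2: Localization and continuity.}
Let $\phi$ be a Schwartz function. By \eqref{bob} and the spectrum of $\Phi$, the function $\Phi\,(A_\theta-1)P\phi$ has spectrum in $\{|\xi|\le2^{j+2}\}$, and also in $\{|\xi|\ge2^{j-2}\}$ if $j\ge1$. On this set $\hat h=\hat f$. Undoing the symmetrization in $(v,v_*)$, we obtain
\begin{equation}\label{R}
\cR(\phi)=\int f_*\int_0^{\pi/2}\beta(\theta)\int h\,\Phi\,(A_\theta-1)P\phi\dd v\dd\theta\dd v_* .
\end{equation}
Let $\tilde\Theta=(\phi/W)^\sharp$. Using \eqref{taylor} for $\theta\le1/R$ and \eqref{p3} for $\theta>1/R$,
\[
|h\,\Phi\,(A_\theta-1)P\phi|\ls\big(\rho^\gamma\min\{1,R\theta\}^2+\theta^l\br{v_*}^{l+\gamma}\big)\,|Wh|\,(\tilde\Theta+A_\theta\tilde\Theta).
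\]
We have $\rho^\gamma R^{2s}=2^{2sj}\rho^{1-2s}\le C_j$. So the Cauchy--Schwarz inequality, \eqref{change} and \eqref{ang} show that \eqref{R} converges absolutely for all $\phi\in L^2_{-w}$, with $|\cR(\phi)|\le C_j\|h\|_w\|\phi\|_{-w}$. This is the first claim. From now on $\phi=W^2u$.

\medskip\noindent\textbf{Step 3: An identity.}
Since $A_\theta P=P^\theta A_\theta$ and $P(\Phi h)=\Phi u+[P,\Phi]h$,
\[
\int h\,\Phi\,(A_\theta-1)P\phi\dd v=\int\big(\Phi u+[P,\Phi]h\big)(A_\theta-1)\phi\dd v+\int(P^\theta-P)(\Phi h)\,A_\theta\phi\dd v .
\]
In the term containing $\Phi u$ we use
\[
u\,(\phi'-\phi)=-\tfrac12(U'-U)^2+\tfrac12(U'^2-U^2)+u\,(W'-W)\,U',
\]
and we apply \eqref{change} to $U'^2$. Denote the mean over the circle by a bar. Then
\begin{equation}\label{id}
\int h\,\Phi\,(A_\theta-1)P\phi\dd v=-\frac12\int\Phi\,\overline{(U'-U)^2}\dd v+\int(e_1+e_2+e_3+e_4)\dd v,
\end{equation}
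where
\begin{align*}
e_1&=\tfrac12\big(c_\theta^{-3}\Phi(z/c_\theta)-\Phi(z)\big)U^2,&e_2&=\Phi\,u\,\overline{(W'-W)U'},\\
e_3&=\big([P,\Phi]h\big)\,(A_\theta-1)\phi,&e_4&=\big((P^\theta-P)(\Phi h)\big)\,A_\theta\phi .
\end{align*}
Since $\Phi\ge\Phi_0$, the first term on the right of \eqref{id} contributes at most $-\frac12\cE$ to \eqref{R}.

\medskip\noindent\textbf{Step 4: The errors.}
We claim that
\begin{equation}\label{err}
\sum_{m=1}^4|e_m|\ls\Big(\rho^\gamma\omega\,\theta\min\{1,R\theta\}+\theta^l\br{v_*}^{l+\gamma}\Big)\big(\Theta^2+A_\theta(\Theta^2)\big).
\end{equation}
By \eqref{Phi}, $|e_1|\ls\theta^2\rho^\gamma\Theta^2$ for all $\theta$, which is acceptable.

Let $\theta\le1/R$. By \eqref{taylor} and \eqref{p1}, $|(A_\theta-1)\phi|\ls\theta^2R^2W\Theta$. Then \eqref{p2} gives $|e_3|\ls\theta^2R\rho^\gamma\Theta^2$ and $|e_4|\ls\theta^2\rho^\gamma\Theta^2$. For $e_2$, write
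\[
\overline{(W'-W)U'}=U\,(A_\theta-1)W+\overline{(W'-W)(U'-U)}.
\]
Here $|(A_\theta-1)W|\ls\theta^2(\rho/\br v+\rho^2/\br v^2)W\ls\theta^2\omega RW$. Also $|W'-W|\ls\theta\omega W$ and $|U'-U|\ls\theta R\Theta$. Hence $|e_2|\ls\theta^2R\,\omega\rho^\gamma\Theta^2$.

Let $\theta>1/R$. No cancellation is needed here. By \eqref{p1}, \eqref{p2} and $R^{-1}<\theta$,
\[
|e_2|\ls\rho^\gamma\,\Theta\ \overline{|W'/W-1|\,\Theta'},\qquad
|e_3|+|e_4|\ls\rho^\gamma\theta\,\Theta\Big(\Theta+\overline{(W'/W)\,\Theta'}\Big).
\]
Now \eqref{p3} and $\Theta\Theta'\le\Theta^2+\Theta'^2$ complete the proof of \eqref{err}.

The first factor on the right of \eqref{err} is a function of $|z|$, and it changes by a bounded factor under $z\mapsto z/c_\theta$. By \eqref{change}, we may therefore replace $A_\theta(\Theta^2)$ by $\Theta^2$ after integration in $v$. We then integrate in $\theta$ by \eqref{ang}, and finally in $v_*$. Since $\rho^\gamma R^{2s-1}=2^{(2s-1)j}\rho^{-2s}$, we obtain
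\[
\cR(W^2u)\le-\tfrac12\cE+C\int V\,\Theta^2\dd v,\qquad V(v)=1+2^{(2s-1)j}\int f_*\,\rho^{-2s}\omega\dd v_* .
\]

\medskip\noindent\textbf{Step 5: The potential $V$.}
For $|z|\le1$ we have $\omega\ls1$, and Lemma \ref{morrey} gives
\[
\int_{|z|\le1}f_*\rho^{-2s}\dd v_*\ls\sum_{k\le\min(j,N)}2^{2sk}\int_{|z|\le2^{-k}}f_*\dd v_*\ls\br v^\gamma\sum_{k\le j}2^k\br k^{-a}\ls2^j\br j^{-a}\br v^\gamma .
\]
For $|z|\ge1$ we have
\[
\rho^{-2s}\omega\ls\Big(\frac\omega{\br z}\Big)^{2s}=\Big(\frac{\br{v_*}}{\max\{\br z,\br{v_*}\}}\Big)^{2s}\ls\br{v_*}^{2}\br v^{-2s}\le\br{v_*}^2\br v^{\gamma/2}.
\]
This region contributes at most $C2^{(s-1)j}\cdot2^{sj}\br v^{\gamma/2}\le C2^{(s-1)j}(1+2^{2sj}\br v^\gamma)$ to $V$. Altogether,
\[
V\ls1+\br j^{-a}2^{2sj}\br v^\gamma .
\]
The lemma follows from $\|\Theta\|_p\ls\|h\|_{w+p}$ with $p=0$ and $p=\gamma/2$.
\end{proof}

\begin{proposition}[Inequality for one block]\label{block}
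Let $f$ be a weak solution with kinetic factor $\Phi_N$ which satisfies \eqref{H} and \eqref{F} uniformly on $[0,T]$. Then $P_jf$ is Lipschitz in time with values in $L^2_w$, and
\begin{equation}\label{key}
\frac{\mathrm d}{\mathrm dt}x_j^2+c\,y_j^2\le C\br j^{-a}\Big(\sum_{i\ge j-3}2^{(7/2-s)(j-i)}y_i\Big)^2+C\sum_{|i-j|\le2}x_i^2 .
\end{equation}
\end{proposition}
\begin{proof}
By Lemma \ref{moments} we may test \eqref{weak} with $P_j\phi$, for any Schwartz function $\phi$. By \eqref{F}, $y_i\le C'2^{(s+3/2)i}$, so the series in Lemma \ref{upper} converges uniformly in time. Thus $\cR+\cS$ is bounded on $L^2_{-w}$, uniformly in time. It follows that $\partial_tP_jf\in L^\infty([0,T],L^2_w)$ and
\[
\frac12\frac{\mathrm d}{\mathrm dt}x_j^2=\cR(W^2u)+\cS(W^2u).
\]
Apply Lemmas \ref{coer}, \ref{upper} and \ref{comm}, noting that $2^{sj}\|W^2u\|_{\gamma/2-w}=y_j$.
\end{proof}

\section{Proof of local existence, regularization and uniqueness}\label{sec:local}

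For $\alpha\ge0$ define
\[
E_\alpha=\sum_{j\ge0}2^{-2\zeta j}\br j^{2a}\int\big(2^{2sj}\br v^\gamma\big)^{2\alpha}\br v^{2l}|P_jf|^2\dd v\ \sim\ \|f\|^2_{H^{2s\alpha-\zeta,a}_{l+\gamma\alpha}} .
\]

\begin{proposition}\label{energy}
Let $f$ be as in Proposition \ref{block}, with $E_0(0)<\infty$. Then
\begin{equation}\label{E0}
E_0(t)+c\int_0^tE_{1/2}\dd\tau\le e^{Ct}E_0(0).
\end{equation}
If $2\alpha$ is a positive integer and $l+\gamma\alpha\ge0$, then also
\begin{equation}\label{Ea}
t^{2\alpha}E_\alpha(t)+\int_0^t\tau^{2\alpha}E_{\alpha+1/2}\dd\tau\le C_{\alpha,T}\,E_0(0).
\end{equation}
\end{proposition}
\begin{proof}
Take $w=l+\gamma\alpha$, where $\alpha=0$ is allowed. For a large $j_0$ put
\[
m_j=\br j^a\min\big\{2^{(2s\alpha-\zeta)j},\,2^{j_0-5j/2}\big\},\qquad X=\sum_jm_j^2x_j^2,\qquad Y=\sum_jm_j^2y_j^2 .
\]
Both series converge uniformly in time, by \eqref{F} and $s<1$. As $j_0\to\infty$ they increase to $E_\alpha$ and $E_{\alpha+1/2}$. Uniformly in $j_0$, we have $m_j\ls2^{5(i-j)/2}m_i$ for $i\ge j-3$. So the Cauchy--Schwarz inequality gives
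\[
\sum_j\br j^{-a}m_j^2\Big(\sum_{i\ge j-3}2^{(7/2-s)(j-i)}y_i\Big)^2\ls\sum_im_i^2y_i^2\sum_{j\le i+3}\br j^{-a}2^{(1-s)(j-i)}\ls\sum_i\br i^{-a}m_i^2y_i^2 .
\]
Multiply \eqref{key} by $m_j^2$ and sum over $j$. Since $a>0$, the terms with large $i$ in the last sum are absorbed by $\frac c2Y$. The finitely many others are $\ls X$, because $y_i\le2^{si}x_i$. With new constants,
\[
X'+cY\le CX .
\]
For $\alpha=0$, Gr\"onwall's lemma and $j_0\to\infty$ give \eqref{E0}. For $\alpha\ge\frac12$, multiply by $t^{2\alpha}$ and integrate:
\[
t^{2\alpha}X(t)+c\int_0^t\tau^{2\alpha}Y\dd\tau\le(2\alpha+CT)\int_0^t\tau^{2\alpha-1}E_\alpha\dd\tau .
\]
The right side is controlled by the estimate for $\alpha-\frac12$. So \eqref{Ea} follows by induction, letting $j_0\to\infty$ at each step.
\end{proof}

\begin{remark}\label{applies}\rm
Proposition \ref{energy} applies, with $N=\infty$, to \emph{every} weak solution in $L^\infty([0,T],H^{-\zeta,a}_l)$ with datum as in Theorem \ref{main}. Indeed, $K_\infty(f)$ is bounded and \eqref{F} holds, by \eqref{LP}. The moment of order $q$ is bounded by \eqref{diag} and Lemma \ref{moments}. The energy and the entropy control $\int f|\log f|$.
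\end{remark}

\subsection{Proof of local existence}\label{exist}

\textbf{Step 1: Uniform bounds.}
Mollify and truncate $f_0$ to obtain $0\le f_0^N\in C_c^\infty$, of mass at least $\frac12$. These converge to $f_0$ in $L^1_q\cap H^{-\zeta,a}_l$, and their entropies converge too. For finite $N$ the factor $\Phi_N$ is smooth and bounded. The classical construction by angular cut-off and weak $L^1$ compactness \cite{Vil} gives a global weak solution $f^N$ with factor $\Phi_N$ and datum $f_0^N$.

By Lemma \ref{moments}, all moments of $f^N$ are locally bounded in time, with bounds that depend on $N$. So \eqref{F} holds by \eqref{bern}. Moreover, $K_N(f^N(t))$ is continuous in $t$. Indeed, it is the maximum of finitely many multiples of $\|S_kf^N(t)\|_{-\gamma}$, and these are continuous by \eqref{weak} and dominated convergence.

Choose $K$ such that $K_\infty(g)\le K/2$ whenever $E_0[g]\le2\sup_NE_0[f_0^N]$. Suppose that $K_N(f^N)\le K$ on $[0,t]$, with $t\le1$. By \eqref{diag} and Lemma \ref{moments}, \eqref{H} then holds on $[0,t]$ with $M$ independent of $N$. So \eqref{E0} holds with $C$ independent of $N$. If $t\le T:=\min\{1,C^{-1}\log2\}$, this improves the bound to $K_N(f^N)\le K/2$. By continuity, $K_N(f^N)\le K$ on all of $[0,T]$. Hence $f^N$ is bounded in $L^\infty([0,T],H^{-\zeta,a}_l)$, uniformly in $N$.

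\medskip\noindent\textbf{Step 2: The limit.}
The energy and entropy bounds give weak compactness in $L^1$. By \eqref{Lbound} and \eqref{diag}, the functions $t\mapsto\int f^N\phi$ are uniformly Lipschitz for each $\phi\in C_c^2$. Along a subsequence, therefore, $f^N(t)\rightharpoonup f(t)$ in $L^1$ for every $t\le T$. Then also $f^Nf^N_*\rightharpoonup ff_*$ in $L^1(\R^6)$, and $f\in L^\infty([0,T],H^{-\zeta,a}_l)$.

In $\cQ_{\Phi_N}(f^N,f^N;\phi)$, the region $|z|\le r$ contributes $O(r^{2-2s})$ by \eqref{diag}. The region $|z|\ge1/r$ contributes $O(r)$ by the energy bound. In between, $\Phi_N\cL\phi$ is bounded and converges uniformly. So $f$ satisfies \eqref{weak}. The conservation laws follow from the first claim of Lemma \ref{moments}. The entropy inequality passes to the limit, because the entropy is convex in $f$, the dissipation is convex in $ff_*$, and $\Phi_N$ increases with $N$.

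Thus $f$ is a weak solution. By Remark \ref{applies} and \eqref{E0}, it belongs to $L^2([0,T],H^{s-\zeta,a}_{l+\gamma/2})$.\qed

\subsection{Proof of regularization}

Let $\alpha=(n+\zeta)/(2s)$, and let $\bar\alpha$ be the least multiple of $\frac12$ with $\bar\alpha\ge\alpha$. The hypothesis of (ii) reads $l+\gamma(\alpha+\frac12)\ge0$, so $l+\gamma\bar\alpha\ge0$. Apply the inequality $Z^{2\alpha}\le1+Z^{2\bar\alpha}$ with $Z=t2^{2sj}\br v^\gamma$. By Proposition \ref{energy},
\[
t^{2\alpha}E_\alpha(t)\le E_0(t)+t^{2\bar\alpha}E_{\bar\alpha}(t)\ls E_0(0).
\]
This is (ii).\qed

\subsection{Proof of uniqueness}

Let $a>\frac12$ and $l\ge-\frac32\gamma$, and let $f$ be any weak solution in $L^\infty([0,T],H^{-\zeta,a}_l)$ with datum $f_0$. Put
\[
d_j^2=\br j^{2a}2^{2(s-\zeta)j}\int_0^T(1+t2^{2sj})^2\|P_jf\|_{L^2}^2\dd t .
\]
The weights $l+\frac12\gamma$ and $l+\frac32\gamma$ are nonnegative. So Remark \ref{applies}, \eqref{E0} and \eqref{Ea} with $\alpha=1$ give
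\[
\sum_jd_j^2\ls\int_0^T\big(E_{1/2}+t^2E_{3/2}\big)\dd t<\infty .
\]
Since $\int_0^\infty2^{2sj}(1+t2^{2sj})^{-2}\dd t=1$, the Cauchy--Schwarz inequality, first in $t$ and then in $j$, yields
\begin{equation}\label{L1}
\sum_j2^{(2s-\zeta)j}\int_0^T\|P_jf\|_{L^2}\dd t\le\sum_j\br j^{-a}d_j<\infty .
\end{equation}
This is where $a>\frac12$ is used. The Fourier transform of $|z|^\gamma$ is a multiple of $|\xi|^{-3-\gamma}$, so
\[
J_\gamma(f)\ls\int|\xi|^{-3-\gamma}|\hat f|\dd\xi\ls\|f\|_{L^1}+\sum_{j\ge1}2^{-(\gamma+3/2)j}\|P_jf\|_{L^2}.
\]
(The convolution $|\cdot|^\gamma*f$ is lower semicontinuous, so its supremum equals its essential supremum.) As $-\gamma-\frac32\le2s-\zeta$, estimate \eqref{L1} gives $J_\gamma(f)\in L^1(0,T)$.

By Lemma \ref{moments}, Theorem \ref{FG} applies to any two such solutions, with possibly different data. It gives $W_2(f(t),g(t))\le C\,W_2(f_0,g_0)$ on $[0,T]$, where $C$ depends on their bounds. This proves uniqueness and completes part (i).\qed

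\section{Proof of global existence}\label{sec:global}

Assume the hypotheses of (iii) and put $q_1=\frac{4l}{1+2\zeta}+1$. The data $f_0^N$ of Section \ref{exist} then converge in $L^1_{q_1}$ as well. Now let $f^N$ be the global classical solution of \eqref{B} itself with datum $f_0^N$, given by Theorem \ref{ISV} and Remark \ref{Li}.

On bounded time intervals, $f^N$ is bounded in every $L^2_w$. So \eqref{F} holds. Also $K_\infty(f^N(t))$ is continuous in $t$, since the terms with large $k$ are uniformly small. Step 1 of Section \ref{exist} therefore applies with $K_\infty$ in place of $K_N$. It gives $T>0$ and a bound in $L^\infty([0,T],H^{-\zeta,a}_l)$, both independent of $N$. By the condition on $l$, the estimate (ii) with $n=2$ gives $\|f^N(T)\|_{H^2_2}\le C$.

We have $I(g)\ls\|g\|_{H^2_2}$ for $g\ge0$; see \cite{TV} or \cite[Lemma 2.3]{ISV}. Sobolev's inequality for $\sqrt{f^N}$ and the monotonicity of $I$ then give
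\[
\|f^N(t)\|_{L^3}\ls I(f^N(t))\le I(f^N(T))\le C\qquad\text{for all }t\ge T .
\]
By H\"older's inequality, $\Gamma_\infty(g)\ls\|g\|_{L^3}$. Together with \eqref{diag} on $[0,T]$, this bounds $\Gamma_\infty(f^N(t))$ for all $t\ge0$. By Lemma \ref{moments}, $f^N$ is bounded in $L^1_{q_1}$ on bounded time intervals, uniformly in $N$.

Let $\vartheta=l/q_1$, so that $\frac14\le\vartheta<\frac{1+2\zeta}4$, and let $\frac1p=\vartheta+\frac{1-\vartheta}3$. Then $1<p\le2$. By \eqref{bern} and H\"older's inequality,
\[
\|P_jf^N\|_l\ls2^{(2\vartheta-1/2)j}\|f^N\|_{L^p_l}\le2^{(2\vartheta-1/2)j}\,\|f^N\|_{L^1_{q_1}}^{\vartheta}\|f^N\|_{L^3}^{1-\vartheta}.
\]
Since $2\vartheta-\frac12<\zeta$, it follows from \eqref{LP} that $f^N$ is bounded in $L^\infty([0,T'],H^{-\zeta,a}_l)$ for every finite $T'$, uniformly in $N$.

Step 2 of Section \ref{exist} and a diagonal argument now give a global weak solution, which lies in the spaces of (i) on every bounded interval. Finally, $l\ge-\frac32\gamma$, because $2+\zeta>2s$. So the uniqueness statement in (i) holds on every bounded interval. The global solution is therefore unique and extends the local one. This proves (iii).\qed

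\end{document}
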